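\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Absolute continuity and quenched limit laws for random walk in dynamic random environment without uniform mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

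\begin{document}
\maketitle

\begin{abstract}
We study finite range random walks in dynamic random environments on $\bZ^d$, $d\ge1$. Bethuelsen and V\"ollering found an absolutely continuous invariant law for the environment seen from the walker, assuming that the environment mixes uniformly over all observations of the walker. We remove this uniformity and obtain convergence in total variation. Our condition holds whenever block factors of an i.i.d.\ field approximate the environment with errors summable over dyadic scales. For causal approximations with error $O(r^{-a})$ at scale $r$, $a>1$, we prove a quenched invariance principle, and the exponent $1$ cannot be lowered. The results cover the whole supercritical phase of the contact process in every dimension. We also show that, for $d=2$, stretched exponential decay of time correlations does not imply a law of large numbers.
\end{abstract}

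\section{Introduction and main results}

\subsection{Background and motivation}

A random walk in a dynamic random environment takes its transition probabilities from a random field on $\bZ^d\times\bZ$, the last coordinate being time. If the field forgets its past quickly, the walk should behave like a sum of independent steps. The obstacle is that the walk chooses where to look, and it may seek out the rare places where the field has a long memory.

Most general results exclude this by assuming that mixing is uniform over the past. Examples are cone mixing \cite{CZ,AHR} and the coupling condition of Redig and V\"ollering \cite{RV}. Bethuelsen and V\"ollering \cite{BV16} required uniformity only over observations along a single path. They showed that the environment seen from the walker then has an ergodic invariant law, which under a stronger form of the assumption is equivalent to the environment law on the forward half-space. In \cite{BV23} they added large deviation bounds and, assuming that the variance diverges, an annealed invariance principle. Quenched central limit theorems for exponentially mixing Markovian environments are proved in \cite{DKL,DL,BV16}.

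Less is known without uniformity. For $d=1$, Blondel, Hil\'ario and Teixeira \cite{BHT} and Allasia \cite{A} derived a law of large numbers from sufficiently fast polynomial decay of covariances between boxes separated in time. In general dimension, the closest result we know is due to Allasia, Baldasso, Blondel and Teixeira \cite{ABBT}. It requires an auxiliary field of points at which the environment regenerates exactly, constructed separately for each model. It gives a law of large numbers if this field decouples with exponent greater than $1$, and an annealed central limit theorem if the exponent exceeds $2$.

In this article we strengthen the two main theorems of \cite{BV16} and replace their worst-case hypothesis by an averaged one (Theorem \ref{t:main}). We then verify the averaged hypothesis from an estimate on the stationary environment alone, with no conditioning and no regeneration points (Theorem \ref{t:block}). A logarithmic rate suffices for this. With a polynomial rate we obtain a quenched invariance principle with non-degenerate covariance (Theorem \ref{t:clt}). None of these results is perturbative.

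The main idea is to split the memory of the environment into dyadic scales. A discrepancy between the approximations of range $r$ and $2r$ is independent of where the walker was a time of order $r$ earlier. The walker moves only a distance of order $r$ in that time, so it meets such a discrepancy with probability comparable, at most, to that of finding one in a fixed box of side $r$.

\subsubsection*{Outline}
The rest of this section contains the model and the main results. Section \ref{s:ex} gives applications and counterexamples. Section \ref{s:tools} introduces the tools, in particular a coupling of walkers with different pasts. The longer proofs are collected in Section \ref{s:proofs}.

\subsection{The model}

We work in the setting of \cite{BV16}. We write $o$ for the origin of $\bZ^d$, $|\cdot|$ for the $\ell^1$-norm and $B(z,r)$ for the closed $\ell^1$-ball in $\bZ^{d+1}$. Positive constants $c,C$ may change from line to line.

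\subsubsection*{The environment}
Let $E$ be a finite set and $\Omega=E^{\bZ^{d+1}}$. For $\eta\in\Omega$ and $z=(x,t)$ put $\eta_t(x)=\eta(z)$ and $\theta_z\eta=\eta(z+\cdot)$. The coordinates in $\Lambda\subset\bZ^{d+1}$ generate the $\sigma$-algebra $\cF_\Lambda$, and
\[\|\mu-\mu'\|_\Lambda:=\sup_{B\in\cF_\Lambda}|\mu(B)-\mu'(B)|.\]
The law $\bP$ of the environment is invariant under all shifts and ergodic under $\theta_{o,1}$.

\subsubsection*{The random walk}
Fix an integer $R\ge1$, a set of steps $\cR\subset\{y\in\bZ^d:|y|\le R\}$ containing $o$, and the window $\Delta=[-R,R]^d\cap\bZ^d$. Let $\alpha(\eta,\cdot)$ be a probability on $\cR$ which depends only on $\eta_0|_\Delta$. Under the quenched law $P_\eta$ we have $X_0=o$ and
\[P_\eta(X_{t+1}=x+y\mid X_t=x)=\alpha(\theta_{x,t}\eta,y).\]
The joint law of $(\eta,X)$ with $\eta\sim\bQ$ is $P_\bQ$. The walk is \emph{elliptic in the time direction} if $\kappa:=\frac12\min_\eta\alpha(\eta,o)>0$, and \emph{elliptic} if $\min_\eta\alpha(\eta,y)>0$ for all $y\in\cR$.

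\subsubsection*{The environment process}
This is the Markov chain $\eta^{EP}_t=\theta_{X_t,t}\eta$. Its kernel is $\Pi f(\eta)=\sum_y\alpha(\eta,y)f(\theta_{y,1}\eta)$.

\subsection{Main results}

An \emph{explorer} is a random path $(Y_t)_{t\ge0}$ with $Y_0=o$ and steps in $\cR$, such that $Y_{t+1}$ is a function of the observations $\eta_s(Y_s+\cdot)|_\Delta$, $0\le s\le t$, and of some randomness independent of $\eta\sim\bP$. Let $\cE$ be the set of laws of $\theta_{Y_n,n}\eta$, over all explorers and all $n\ge0$. For subsets $\Lambda$ of the half-space $\bH=\bZ^d\times\bZ_{\ge0}$ define
\begin{equation}
\beta(\Lambda):=\sup_{\mu\in\cE}\|\mu-\bP\|_\Lambda .
\end{equation}
We use the regions
\begin{gather*}
\bK=\{(x,t)\in\bH:|x|\le(R+1)(t+d)\},\\
\cC(l)=\{(x,t):t\ge l,\ |x|\le(R+1)t\},\qquad \Lambda(l)=\{z\in\bH:|z|\ge l\},
\end{gather*}
and write $D_l=D+(o,l)$ and $\cF^\infty_\infty=\bigcap_l\cF_{\cC(l)}$.

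\begin{thm}[Ergodicity and absolute continuity]\label{t:main}
Let $D$ be $\bK$ or $\bH$. Assume that the walk is elliptic in the time direction and that $\beta(D_l)\to0$ as $l\to\infty$. Then $\bP\Pi^n$ converges weakly to a law $\bP^{EP}$ which is invariant and ergodic for the environment process. Moreover:
\begin{enumerate}
\item[(a)] $\bP^{EP}$ and $\bP$ are mutually absolutely continuous on $\cF_D$, and $\|\bP^{EP}-\bP\|_\Lambda\le\beta(\Lambda)$ for all $\Lambda\subset\bH$.
\item[(b)] For all $\mu\in\cE$ and $n,l\ge1$,
\[\|\mu\Pi^n-\bP^{EP}\|_D\le2\beta(D_l)+(1-\kappa^l)^{\lfloor n/l\rfloor}.\]
\item[(c)] If $\bQ\ll\bP$ on $\cF_\infty^\infty$, then $P_\bQ$-a.s.\ $\frac1n\sum_{t<n}f(\eta^{EP}_t)\to\int f\,d\bP^{EP}$ for every local $f$, and
\[X_n/n\to v:=\int\sum_yy\,\alpha(\eta,y)\,\bP^{EP}(d\eta).\]
\end{enumerate}
\end{thm}

The coefficient used in \cite{BV16,BV23} is $\phi(\Lambda)=\sup_A\|\bP(\cdot\mid A)-\bP\|_\Lambda$. Here $A$ ranges over the events of positive probability which prescribe the observations at negative times along a finite path ending at $(o,0)$. Conditioning on the randomness and the observations of an explorer shows that every $\mu\in\cE$ is a mixture of such laws $\bP(\cdot\mid A)$; this is the expansion of \cite{BV16}. Hence $\beta\le\phi$.

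The ergodic theorem of \cite{BV16} assumes $\phi(\cC(l))\to0$ and gives weak convergence of Ces\`aro means. The absolute continuity theorem there assumes $\phi(\Lambda(l))\to0$ and full ellipticity. Since $\bK_l\subset\cC(l)$ for $l\ge d$ and $\bH_l\subset\Lambda(l)$, Theorem \ref{t:main} has weaker hypotheses and stronger conclusions in both cases. The real advantage of $\beta$, however, is that it can be bounded without examining atypical pasts.

From now on $r$ and $r'$ range over the dyadic integers $1,2,4,\dots$, also in sums.

\begin{defn}
A \emph{block approximation} of $\bP$ consists of a jointly translation invariant pair $(\eta,U)$, where $\eta\sim\bP$ and $U$ is an i.i.d.\ field on $\bZ^{d+1}$ with values in a standard Borel space, together with $E$-valued fields $\eta^r(z)=\Phi_r(\theta_zU)$, where $\Phi_r$ depends only on the coordinates in $B(0,r)$. Its \emph{error} is
\[\psi(r):=\PP\big(\eta^r(z)\ne\eta(z)\text{ for some }z\in B(0,r)\big).\]
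It is \emph{causal} if no $\Phi_r$ depends on coordinates at positive times.
\end{defn}

\begin{thm}[A non-uniform criterion]\label{t:block}
Assume that $\bP$ has a block approximation with
\begin{equation}\label{e:dini}
\sum_{j\ge0}\psi(2^j)<\infty .
\end{equation}
Then $\beta(\Lambda(l))\le C\sum_{r\ge cl}\psi(r)$ for all large $l$. In particular, Theorem \ref{t:main} applies with $D=\bH$ to every walk which is elliptic in the time direction.
\end{thm}

Under \eqref{e:dini} the field $\eta$ is a factor of $U$, so ergodicity of $\bP$ is automatic. The factor need not be finitary.

\begin{thm}[Quenched invariance principle]\label{t:clt}
Assume that $\bP$ has a causal block approximation with $\psi(r)\le Cr^{-a}$ for some $a>1$, that the walk is elliptic and that $\cR$ spans $\bR^d$. Then there is a deterministic positive definite matrix $\Sigma$ such that, for $\bP$-a.e.\ $\eta$, the process
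\[\big(n^{-1/2}(X_{\lfloor nt\rfloor}-ntv)\big)_{t\ge0}\]
converges in law under $P_\eta$, in the Skorokhod topology, to Brownian motion with covariance $\Sigma$.
\end{thm}

\begin{rem}
No condition on $\beta$ or $\phi$ alone can give Theorem \ref{t:clt}. Both vanish for an environment which is constant in space and i.i.d.\ in time, where the quenched mean of $X_n$ generally fluctuates on the scale $\sqrt n$.
\end{rem}

\section{Examples and applications}\label{s:ex}

\subsection{Factors of i.i.d.\ fields}

A factor $\eta$ of $U$ is finitary if $\eta(0)$ is determined by the values of $U$ on $B(0,\varrho)$, for an a.s.\ finite stopping radius $\varrho$.

\begin{cor}\label{c:fin}
Every finitary factor of an i.i.d.\ field with $\EE\varrho^{d+1}<\infty$ satisfies \eqref{e:dini}.
\end{cor}

Uniform mixing can fail even when $\psi$ decays exponentially. Let $U$ consist of fair bits and put $\eta_t(x)=(U_t(x),J_t(x))$, where $J_t(x)$ indicates that, for some $k\ge1$, $U_s(x)=1$ for all $s\in[t-2k,t-k]$. Restricting to $k\le r/2$ gives a causal approximation with $\psi(r)\le Cr^{d+1}2^{-r/2}$, so all three theorems apply. On the other hand $\bP(J_l(o)=1)\le\sum_k2^{-k-1}=\frac12$, while observing $U_s(o)=1$ for $-l-2\le s\le-1$ forces $J_l(o)=1$. Thus $\phi(\{(o,l)\})\ge\frac12$ for every $l$, and the hypotheses of \cite{BV16,BV23} fail.

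\subsection{Markovian environments}

Consider a translation invariant, finite range dynamics on $E^{\bZ^d}$: either a probabilistic cellular automaton or an interacting particle system observed at integer times. Use one graphical construction to build the processes $(\eta^\sigma_t)$ for all initial states $\sigma$. Let $\mu$ be a translation invariant stationary law, $\bP$ the corresponding path measure and $\sigma_*$ a constant configuration. Put
\[\epsilon(t)=\int\PP\big(\eta_t^\sigma(o)\ne\eta_t^{\sigma_*}(o)\big)\,\mu(d\sigma).\]

\begin{cor}\label{c:markov}
If $\sum_tt^d\epsilon(t)<\infty$, then $\bP$ satisfies \eqref{e:dini}. If $\epsilon(t)\le Ct^{-p}$ for some $p>d+2$, then $\bP$ satisfies the hypothesis of Theorem \ref{t:clt}.
\end{cor}

The first condition is that of \cite{RV}, with the supremum over pairs of initial states replaced by one average. In particular, $\mu$ need not be the only stationary law. (Under the uniform condition, \cite{RV} also obtains an annealed central limit theorem.) In \cite{BV16} it was suggested that the quenched central limit theorem should hold in functional form under polynomial coupling rates. The second statement confirms this for graphical couplings of finite range dynamics.

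\subsection{The contact process}

\begin{thm}\label{t:cp}
Let $d\ge1$ and $\lambda>\lambda_c(d)$. Let $\bP$ be the law at integer times of the contact process on $\bZ^d$ with infection rate $\lambda$, stationary in its upper invariant measure. Then Theorem \ref{t:main} holds with $D=\bH$ for every walk which is elliptic in the time direction. The quenched invariance principle holds for every elliptic walk whose steps span $\bR^d$.
\end{thm}

In \cite{BV16} the walk had to be confined to a sublattice of lower dimension. For continuous-time walks, there are annealed central limit theorems for $d=1$ \cite{HS,MV}, and laws of large numbers in all dimensions for a special class of kernels \cite{BH} or in perturbative regimes \cite{B}. A quenched central limit theorem for one particular walk, on the backbone of oriented percolation, is proved in \cite{BCDG}.

\subsection{Two counterexamples}

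The exponent in Theorem \ref{t:clt} cannot be lowered.

\begin{thm}\label{t:sharp}
Let $d=1$ and $0<a<1$. There are an environment with a causal block approximation satisfying $\psi(r)\le Cr^{-a}$, and an elliptic walk, such that $n^{-1/2}\max_{t\le n}|X_t-tv|$ is not tight under $P_\bP$.
\end{thm}

One may also ask whether \eqref{e:dini} can be replaced by decay of covariances in time, as in the one-dimensional results \cite{BHT,A}. It cannot.

\begin{thm}\label{t:counter}
Let $d=2$. There are an environment $\bP$ and an elliptic walk with the following properties.
\begin{enumerate}
\item[(a)] For all integers $l,h\ge1$, $A\in\cF_{\bZ^2\times(-h,0]}$ and $B\in\cF_{\bZ^2\times[l,l+h)}$,
\[|\bP(A\cap B)-\bP(A)\bP(B)|\le Ch\exp(-l^{1/16}).\]
\item[(b)] For infinitely many $n$, the first coordinate of the walk satisfies
\[P_\bP(X_n^{(1)}\ge n/2)=P_\bP(X_n^{(1)}\le-n/2)\ge2/5 .\]
\end{enumerate}
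\end{thm}

Like the hypotheses of \cite{BHT,A}, property (a) concerns separation in time only, and the example does not mix in space. Polynomially mixing counterexamples in static environments were found by Bramson, Zeitouni and Zerner \cite{BZZ}. Ours works differently, by hierarchical error correction in the spirit of G\'acs \cite{G}.

\section{Understanding the environment process}\label{s:tools}

\subsection{Defects}

Assume \eqref{e:dini}. Let $\Phi=\lim_r\Phi_r$ where this limit exists, and let $\Phi$ be a fixed element of $E$ elsewhere. By the Borel--Cantelli lemma we may take $\eta(z)=\Phi(\theta_zU)$. Call $z$ an \emph{$r$-defect} if $\eta^r(z)\ne\eta^{2r}(z)$. The following facts are immediate, the second by covering with balls of radius $r$.
\begin{enumerate}
\item[(D1)] Whether $z$ is an $r$-defect depends only on $U$ in $B(z,2r)$.
\item[(D2)] A fixed set of diameter at most $Kr$ contains an $r$-defect with probability at most $C_K(\psi(r)+\psi(2r))$.
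\item[(D3)] If $z$ is not an $r'$-defect for any $r'\ge r$, then $\eta(z)=\eta^r(z)$.
\end{enumerate}

\subsection{The noise seen from the walker}

In the rest of this section the approximation is causal and the walk is elliptic in the time direction. We call $U_t=U(\cdot,t)$ a \emph{layer}. It is convenient to generate each layer in coordinates centred at the walker.

\begin{defn}
A \emph{history} for a filtration $(\cG_t)_{t\in\bZ}$ is a sequence of $\cG_{t+1}$-measurable triples $(V_t,W_t,\xi_t)$, $t\in\bZ$, such that $V_t$ is distributed as a layer, the coin $W_t$ is uniform on $[0,1]$, $\xi_t\in\cR$, and $V_t$, $W_t$ and $\cG_t$ are independent.
\end{defn}

A history defines a path by $X_0=o$ and $X_{t+1}-X_t=\xi_t$, and a field $U$ by $U_t(X_t+\cdot)=V_t$. This $U$ need not be i.i.d. We compute $\eta$, $\eta^r$ and the defects from it using $\Phi$ and $\Phi_r$, so that (D1) and (D3) still hold. The \emph{state} at time $t$ is the $\cG_t$-measurable sequence
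\[\zeta_t=\big(U_{t-k}(X_t+\cdot)\big)_{k\ge1}.\]

\begin{lem}\label{l:fresh}
For every history and every $s$, the sequence $(U_t(X_s+\cdot),W_t)_{t\ge s}$ is independent of $\cG_s$ and is i.i.d.\ with the law of $(V_0,W_0)$. Moreover, for every integer $K\ge1$, uniformly in the history and in $t$,
\begin{equation}\label{e:local}
\PP\big(\eta\ne\eta^r\text{ somewhere in }B((X_t,t),Kr)\big)\le C_K\sum_{r'\ge r}\psi(r').
\end{equation}
\end{lem}

\begin{proof}
For $t\ge s$, the layer $U_t(X_s+\cdot)$ is $V_t$ shifted by the $\cG_t$-measurable vector $X_s-X_t$. So $(U_t(X_s+\cdot),W_t)$ is $\cG_{t+1}$-measurable, independent of $\cG_t$ and distributed as $(V_t,W_t)$. This proves the first claim.

For $r'\ge r$ take $s=t-(K+2)r'$. The ball in \eqref{e:local} lies in $\{(x,u):|x-X_s|\le C_Kr',\ |u-t|\le Kr'\}$, and the $r'$-defects in this set depend only on the layers from time $s$ on. By the first claim, the bound (D2) applies to them. Sum over $r'$ and use (D3).
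\end{proof}

\subsection{Coupling and stationarity}

Choose disjoint intervals $I_y\subset[0,1]$, $y\in\cR$, of lengths $\min_\eta\alpha(\eta,y)$. Choose a function $\Gamma(\eta,w)$ of $\eta_0|_\Delta$ and $w$ such that $\Gamma(\eta,W_0)$ has law $\alpha(\eta,\cdot)$ and $\Gamma(\eta,w)=y$ for $w\in I_y$. A history \emph{walks from time $s$} if
\[\xi_t=\Gamma(\theta_{X_t,t}\eta,W_t)\qquad\text{for all }t\ge s.\]
By causality the right side is a function of $\zeta_t$, $V_t$ and $W_t$. Hence the part of any history before time $s$ can be continued recursively so as to walk from time $s$.

\begin{thm}[Coupling]\label{t:couple}
Assume $\psi(r)\le Cr^{-a}$ and let $0<b<a$. Consider two histories for the same filtration which walk from time $0$ and share $(V_t,W_t)_{t\ge0}$. Denote their steps by $\xi$ and $\xi'$, and let $T=\inf\{s\ge0:\xi_t=\xi'_t\text{ for all }t\ge s\}$. Then
\[\PP(T>n)\le C_bn^{-b},\qquad n\ge1,\]
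where $C_b$ does not depend on the histories.
\end{thm}

\begin{cor}[The stationary history]\label{c:stat}
If $\psi(r)\le Cr^{-a}$ with $a>0$, there is a history which walks at all times and whose steps are a shift-equivariant function of $(V_t,W_t)_{t\in\bZ}$. Its pair $(\eta,(X_t)_{t\ge0})$ has law $P_{\bP^{EP}}$.
\end{cor}

\section{Proofs}\label{s:proofs}

Subsection \ref{s:pm} treats the main results and Subsection \ref{s:pe} the examples. Theorem \ref{t:couple} and Corollary \ref{c:stat} are proved in Subsection \ref{s:pc}, which does not use Theorem \ref{t:clt}.

\subsection{Proof of main results}\label{s:pm}

\subsubsection{Proof of Theorem \ref{t:main}}

We use the $\varepsilon$-coin device of Comets and Zeitouni \cite{CZ}. In \cite{BV23} it gives a bound like (b), in terms of $\phi$, for the sequence of observations of the walker.

\begin{proof}
Write $\Pi=\kappa S+(1-\kappa)\Pi'$, where $Sf=f\circ\theta_{o,1}$. Both $S$ and $\Pi'$ describe a step chosen by looking at the current window, so they map $\cE$ into itself. They also preserve $\cF_D$-measurability of functions, because $\Delta\times\{0\}\subset D$ and $D+(y,1)\subset D$ for $y\in\cR$.

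Expand $\Pi^n$ as an average of words in $S$ and $\Pi'$. The words not containing $S^l$ have total weight at most $(1-\kappa^l)^{\lfloor n/l\rfloor}$. For a word $w_1S^lw_2$ and $B\in\cF_D$, the function $S^lw_2\mathbf 1_B$ is $\cF_{D_l}$-measurable with values in $[0,1]$, and $\mu w_1\in\cE$ for $\mu\in\cE$. Therefore
\begin{equation}\label{e:words}
\|\mu\Pi^n-\mu'\Pi^n\|_D\le2\beta(D_l)+(1-\kappa^l)^{\lfloor n/l\rfloor},\qquad\mu,\mu'\in\cE .
\end{equation}
Taking $\mu=\bP$ and $\mu'=\bP\Pi^k$ shows that $(\bP\Pi^n)$ is Cauchy for $\|\cdot\|_D$. If $f$ is local, then $\Pi^kf$ is $\cF_D$-measurable for large $k$, since $\bK$ has slope $R+1>R$. So $\bP\Pi^n$ converges weakly on the compact space $\Omega$. The limit $\bP^{EP}$ is invariant because $\Pi$ preserves local functions. Letting $k\to\infty$ in \eqref{e:words} with $\mu'=\bP\Pi^k$ gives (b).

The inequality in (a) passes from $\bP\Pi^n\in\cE$ to the limit on cylinder events, and extends to $\cF_\Lambda$ by approximation. By translation invariance $\bP\Pi^n\le(2Rn+1)^d\,\bP$, so (b) gives $\bP^{EP}\ll\bP$ on $\cF_D$. Conversely, for $B\in\cF_D$,
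\[\bP^{EP}(B)\ge\kappa^l\int S^l\mathbf 1_B\,d\bP^{EP}\ge\kappa^l\big(\bP(B)-\beta(D_l)\big),\]
which is positive for large $l$ if $\bP(B)>0$. This proves (a).

Let $f$ be local and put $\bar f=\limsup_n\frac1n\sum_{k<n}\Pi^kf$, an $\cF_D$-measurable function. By the ergodic theorem for stationary Markov chains, $P_{\bP^{EP}}$-a.s.\ the averages of $f(\eta_t^{EP})$ converge to $\bar f(\eta)$, and $\bar f(\eta_1^{EP})=\bar f(\eta)$. As $\kappa>0$, we have $\bar f\circ\theta_{o,1}=\bar f$ almost surely under $\bP^{EP}$, and by (a) under $\bP$. Hence $\bar f$ is a.s.\ constant under $\bP$, and so under $\bP^{EP}$. Thus $\bP^{EP}$ is ergodic.

Let $h(\eta)$ be the $P_\eta$-probability that these averages converge to $\int f\,d\bP^{EP}$. It is $\cF_D$-measurable, so $h=1$ $\bP$-a.s.\ by (a). The event
\[G=\{h(\theta_{y,s}\eta)=1\text{ for all large }s\text{ and all }|y|\le Rs\}\]
therefore has $\bP(G)=1$. For $|y|\le Rs$, the function $h\circ\theta_{y,s}$ depends only on sites $(x,t)$ with $t\ge s-C_f$ and $|x|\le Rt+C_f$. Hence $G\in\cF^\infty_\infty$ and $\bQ(G)=1$. Since $h=\Pi^sh$, we have $h=1$ on $G$. This is the first part of (c). For the second, take $f$ to be the local drift, and note that $X_n-\sum_{t<n}f(\eta_t^{EP})$ is a martingale with bounded increments.
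\end{proof}

\subsubsection{Proof of Theorem \ref{t:block}}

\begin{proof}
Put $A=(d+1)R+1$, $\delta=1/(2A+4)$ and $K=2A/\delta$. Let $l\ge1/\delta$, and for $u\ge0$ let $r(u)$ be the largest dyadic integer not exceeding $\delta\max(u,l)$. Then $A\max(u,l)\le Kr(u)$. If a path with steps in $\cR$ ends at $(y,n)$, its window at time $n-s$, $s\ge1$, lies in $B((y,n),As)$.

Fix an explorer $Y$ and a time $n$. Let $\widetilde Y$ use the same rule and the same extra randomness, taken independent of $U$, but let it read $\eta^{r(s)}$ instead of $\eta$ at time $n-s$. Let $G$ be the event that, for every $r\ge r(0)$, there is no $r$-defect in $B((\widetilde Y_n,n),Kr)$.

Fix $r\ge r(0)$ and let $y_*$ be the position of $\widetilde Y$ at time $\max(n-4Kr,0)$. It is determined by readings at times $n-s$ with $s>4Kr\ge l$. These involve only layers up to time $n-s+\delta s<n-2Kr$. By (D1), the $r$-defects at times in $[n-Kr,n+Kr]$ involve only layers from time $n-2Kr$ on, so they are independent of $y_*$. Since $|\widetilde Y_n-y_*|\le4KRr$, (D2) gives
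\begin{equation}\label{e:G}
\PP(G^c)\le C\sum_{r\ge r(0)}\psi(r).
\end{equation}
On $G$, (D3) shows that $\eta=\eta^r$ in $B((\widetilde Y_n,n),Kr)$ for all $r\ge r(0)$. So all readings of $\widetilde Y$ agree with $\eta$, whence $\widetilde Y_n=Y_n$, and
\begin{equation}\label{e:repl}
(\theta_{Y_n,n}\eta)(z)=\Phi_{r(|z|)}\big(\theta_z\theta_{\widetilde Y_n,n}U\big),\qquad z\in\Lambda(l).
\end{equation}

We claim that the law of the field on the right of \eqref{e:repl} depends neither on the explorer nor on $n$. Let $J$ be the union of the balls $B(z',r(s))$ over $s\ge1$ and $z'=(x,-s)$ with $|z'|\le As$. Let $J'$ be the union of the balls $B(z,r(|z|))$ over $z\in\Lambda(l)$. For such $z$ and $z'$ we have $s\le|z-z'|$ and $l\le|z|\le(A+1)|z-z'|$, so
\[r(s)+r(|z|)\le\delta(s+2|z|)\le\delta(2A+3)|z-z'|<|z-z'|.\]
Thus $J\cap J'=\emptyset$. The event $\{\widetilde Y_n=y\}$ is a union, over paths ending at $(y,n)$, of events determined by the extra randomness and by $U$ on $(y,n)+J$. It is therefore independent of $U$ on $(y,n)+J'$. Hence $\theta_{\widetilde Y_n,n}U$ has the law of $U$ on $J'$, which proves the claim.

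So every $\mu\in\cE$, including $\bP$ itself (take $n=0$), is within the bound \eqref{e:G} of one fixed law on $\Lambda(l)$. The triangle inequality completes the proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{t:clt}}

We rely on the following result of Rassoul-Agha and Sepp\"al\"ainen \cite[Theorem 2]{RS}, stated here for the walk $(X_t,t)$ on $\bZ^{d+1}$, which has bounded steps. \emph{If $\bP^{EP}$ is invariant and ergodic for the environment process and, for some $\delta>0$,
\begin{equation}\label{e:RS}
\int|E_\eta X_n-nv|^2\,\bP^{EP}(d\eta)=O(n^{1-\delta}),
\end{equation}
then the quenched invariance principle holds for $\bP^{EP}$-a.e.\ $\eta$, with a deterministic covariance matrix.} As in \cite{BS,RS,DKL}, we estimate such a variance using two walkers in one environment.

Fix $1<b<\min(a,2)$ and put $\gamma=1-b/2<1/2$. We write $\|\cdot\|_2$ for the $L^2$-norm of the Euclidean length.

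Given a history which walks from time $s$, its \emph{fresh copy at time $s$} is obtained as follows. Take an independent stationary history before time $s$, and let it walk from time $s$ using $(V_t,W_t)_{t\ge s}$ from the given history. The copy has the law of the stationary history and is independent of the original $\cG_s$. We mark it by primes. After enlarging the filtration, Theorem \ref{t:couple} applies to the pair. In particular the coupling time, counted from $s$, satisfies
\begin{equation}\label{e:T}
\|T\wedge n\|_2\le Cn^\gamma .
\end{equation}

The first lemma is a martingale approximation in the manner of \cite{MW,WW}.

\begin{lem}\label{l:mart}
There is an $\bR^d$-valued function $\chi$ of the state with the following properties.
\begin{enumerate}
\item[(i)] $\EE|\chi(\zeta_t)|\le C$ for all histories and all $t$.
\item[(ii)] For the stationary history and its fresh copy at time $0$, $\EE|\chi(\zeta_t)-\chi(\zeta'_t)|\le Ct^{1-b}$ for $t\ge1$.
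\item[(iii)] For the stationary history, $M_n=X_n-nv+\chi(\zeta_n)-\chi(\zeta_0)$ is a square integrable martingale with stationary ergodic increments, and $\|M_n-(X_n-nv)\|_2\le Cn^\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
If a history walks from time $t$, then $\xi_{t+k}$ is a fixed function of $\zeta_t$ and $(V_u,W_u)_{u\ge t}$. So $\EE[\xi_{t+k}-v\mid\cG_t]=h_k(\zeta_t)$, where $h_k$ does not depend on the history, the filtration or $t$. Put $H_n=\sum_{k<n}h_k$. A fresh copy at time $t$ gives $h_k(\zeta_t)=\EE[\xi_{t+k}-\xi'_{t+k}\mid\zeta_t]$. By Theorem \ref{t:couple} and \eqref{e:T},
\[\EE|h_k(\zeta_t)|\le C(1+k)^{-b},\qquad\|H_n(\zeta_t)\|_2\le Cn^\gamma .\]
These bounds hold for every history, since making it walk from time $t$ does not change $\zeta_t$. Let $\chi=\sum_{k\ge0}h_k$ where the series converges absolutely, and $\chi=0$ elsewhere. Then (i) holds. Part (ii) follows from $\chi(\zeta_t)-\chi(\zeta_t')=\sum_{k\ge t}\EE[\xi_k-\xi'_k\mid\cG_t]$, taken in the enlarged filtration.

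For the stationary history we have $\EE[\xi_t-v+H_j(\zeta_{t+1})\mid\cG_t]=H_{j+1}(\zeta_t)$. Letting $j\to\infty$ shows that $M$ is a martingale. Its increments are a factor of an i.i.d.\ sequence, hence stationary and ergodic. Put $\chi^m=\frac1m\sum_{j=1}^mH_j$ and $e^m=(H_{m+1}-H_1)/m$. By the same identity,
\[M^m_n=X_n-nv+\chi^m(\zeta_n)-\chi^m(\zeta_0)-\sum_{t<n}e^m(\zeta_t)\]
is a martingale with bounded stationary increments. Also $\|M_n^m-(X_n-nv)\|_2\le Cm^\gamma$ for $n\le m$. Hence
\[\sqrt m\,\|M_1^m-M_1^{2m}\|_2=\|M_m^m-M_m^{2m}\|_2\le Cm^\gamma .\]
Since $M_1^m\to M_1$ in $L^1$, summing over $m,2m,4m,\dots$ gives $\|M_1^m-M_1\|_2\le Cm^{\gamma-1/2}$. Thus $\|M_n^n-M_n\|_2\le Cn^\gamma$, and (iii) follows.
\end{proof}

Now take the stationary history and add a second walker $\widetilde X$. It has the same past and the same field $U$, but uses independent coins $\widetilde W_t$ from time $0$ on. Add these coins to the filtration. With $\widetilde V_t=U_t(\widetilde X_t+\cdot)$, the second walker defines a history with the same law as the first. Denote its state and martingale by $\widetilde\zeta$ and $\widetilde M$. By Lemma \ref{l:fresh}, the coins at times $t\ge0$ are independent of $U$. So, given $\eta$, the two walks are independent with law $P_\eta$.

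\begin{lem}\label{l:nondeg}
For every non-zero $u\in\bR^d$ and all large $g$, $\PP(u\cdot M_g\ne u\cdot\widetilde M_g)>0$. In particular, $\Sigma:=\EE[M_1M_1^{\mathsf T}]$ is positive definite.
\end{lem}

\begin{proof}
For $y\in\cR$ let $\zeta^y=(U_{g-k}(gy+\cdot))_{k\ge1}$. This is the state at time $g$ of the history which has the same past and field $U$, and takes only steps $y$ from time $0$ on. So $\EE|\chi(\zeta^y)|\le C$ uniformly in $g$.

Choose $y$ with $u\cdot y\ne0$. The event that $W_t\in I_y$ and $\widetilde W_t\in I_o$ for $0\le t<g$ has positive probability and is independent of $U$. On this event,
\[M_g-\widetilde M_g=gy+\chi(\zeta^y)-\chi(\zeta^o).\]
For large $g$, the scalar product of the right side with $u$ has non-zero mean. This proves the first claim. It follows that $u\cdot M_g$ is not a.s.\ zero, so $g\,u^{\mathsf T}\Sigma u=\EE(u\cdot M_g)^2>0$.
\end{proof}

Let $u$ be the first coordinate vector, and fix a dyadic $g$ as in Lemma \ref{l:nondeg}.

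\begin{lem}\label{l:sep}
With $\delta_0=(b-1)/4$, we have $\sum_{i<n}\PP\big(|X_{ig}-\widetilde X_{ig}|\le\frac12n^{1/4}\big)\le Cn^{1-\delta_0}$.
\end{lem}

\begin{proof}
We can write $u\cdot(M_{t+g}-M_t)=F(\zeta_t,\widehat U,\widehat W)$ for a fixed function $F$, where $\widehat U=(U_{t+k}(X_t+\cdot))_{0\le k<g}$ and $\widehat W=(W_{t+k})_{0\le k<g}$. With an independent copy $\widehat W^*$ of $\widehat W$, define
\[\nu(\zeta)=\EE\Big[1\wedge\big(F(\zeta,\widehat U,\widehat W)-F(\zeta,\widehat U,\widehat W^*)\big)^2\Big],\qquad\nu_i=\nu(\zeta_{ig}).\]
By Lemma \ref{l:nondeg}, $\bar\nu:=\EE\nu_0>0$. Since $x\mapsto1\wedge x^2$ is $2$-Lipschitz and bounded by $1$,
\[|\nu(\zeta)-\nu(\zeta')|\le4\,\EE\big[1\wedge|F(\zeta,\widehat U,\widehat W)-F(\zeta',\widehat U,\widehat W)|\big].\]
Take a fresh copy at time $0$. On $\{T\le t\}$ the two histories have the same $\widehat U$, the same $\widehat W$ and the same steps from time $t$ on. So Theorem \ref{t:couple} and Lemma \ref{l:mart}(ii) give $\EE|\nu(\zeta_t)-\nu(\zeta_t')|\le Ct^{1-b}$. As $\zeta'_t$ is independent of $\zeta_0$, we get $|\mathrm{Cov}(\nu_0,\nu_i)|\le Ci^{1-b}$. With $L=\lceil n^{1/4}\rceil$, Chebyshev's inequality yields
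\begin{equation}\label{e:cheb}
\PP\Big(\sum_{j<L}\nu_{i+j}<\bar\nu L/2\Big)\le CL^{1-b}.
\end{equation}

Consider the martingale $N_i=u\cdot(M_{ig}-\widetilde M_{ig})$. Resample the first walker's coins in $[ig,(i+1)g)$, keeping $U$ fixed. This preserves the conditional law of $N_{i+1}-N_i$ given $\cG_{ig}$, and it does not affect $\widetilde M$. Since $1\wedge(x-y)^2\le2(1\wedge x^2)+2(1\wedge y^2)$, it follows that
\[\nu_i\le4\,\EE\big[1\wedge(N_{i+1}-N_i)^2\mid\cG_{ig}\big].\]
The function $f(x)=\sqrt{L^2+x^2}$ is convex and $1$-Lipschitz. For $|x|\le2L$ it satisfies $f(x+y)-f(x)-f'(x)y\ge cL^{-1}(1\wedge y^2)$. Therefore
\begin{equation}\label{e:tanaka}
\sum_{i<2n}\EE\big[\nu_i;|N_i|\le2L\big]\le CL\,\EE[f(N_{2n})-f(0)]\le CL\sqrt n .
\end{equation}
By Doob's inequality, $\PP(\max_{j<L}|N_{i+j}-N_i|>L)\le C/L$. Together with \eqref{e:cheb}, this gives
\[\PP(|N_i|\le L)\le\frac2{\bar\nu L}\sum_{j<L}\EE\big[\nu_{i+j};|N_{i+j}|\le2L\big]+CL^{1-b}.\]
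By \eqref{e:tanaka}, the sum over $i<n$ is at most $CL\sqrt n+CnL^{1-b}\le Cn^{1-\delta_0}$. Finally, if $|X_{ig}-\widetilde X_{ig}|\le L/2$ and $|N_i|>L$, then $|\chi(\zeta_{ig})|+|\chi(\widetilde\zeta_{ig})|>L/2$. By Lemma \ref{l:mart}(i) this has probability at most $C/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clt}]
Let $n$ be large and let $m$ be the largest dyadic integer not exceeding $n^{\delta_0/2}$, so that $g$ divides $m$. Put $A_j=M_{(j+1)m}-M_{jm}$, and define $\widetilde A_j$ likewise. With the Euclidean norm, the left side of \eqref{e:RS} equals $\EE[(X_n-nv)\cdot(\widetilde X_n-nv)]$. By Lemma \ref{l:mart}(iii) and orthogonality of martingale increments, this is
\begin{equation}\label{e:cross}
\sum_{j<\lfloor n/m\rfloor}\EE[A_j\cdot\widetilde A_j]+O(m+n^{1/2+\gamma}).
\end{equation}

Let $K=(d+1)R+1$ and define
\[\cD_j=\big(V_t(x),W_t:\ jm\le t<(j+1)m,\ |x|\le Km\big),\qquad B_j=\EE[A_j\mid\cD_j].\]
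Define $\widetilde\cD_j$ and $\widetilde B_j$ in the same way for the second walker. We claim that
\begin{equation}\label{e:AB}
\|A_j-B_j\|_2\le Cm^\gamma .
\end{equation}
Take a fresh copy $\xi'$ at time $jm$. Let $\xi''$ be built like $\xi'$, except that from time $jm$ on it reads $\eta^m$ instead of $\eta$. By \eqref{e:local}, $\xi''=\xi'$ throughout the block outside an event of probability $Cm^{-a}$. With Lemma \ref{l:mart}(iii) and \eqref{e:T}, we get
\[\Big\|A_j-\sum_{jm\le t<(j+1)m}(\xi''_t-v)\Big\|_2\le Cm^\gamma+Cm^{1-a/2}\le Cm^\gamma .\]
The sum is a function of $\cD_j$ and the past of the copy. That past is independent of $(A_j,\cD_j)$, so $B_j$ is the best $L^2$-approximation of $A_j$ by such functions. This proves \eqref{e:AB}. Consequently,
\[\big|\EE[A_j\cdot\widetilde A_j]-\EE[B_j\cdot\widetilde B_j]\big|\le Cm^{1/2+\gamma}.\]

Each of $B_j$ and $\widetilde B_j$ is centred, independent of $\cG_{jm}$, and has second moment at most $Cm$. So $|\EE[B_j\cdot\widetilde B_j\mid\cG_{jm}]|\le Cm$. Suppose that $|X_{jm}-\widetilde X_{jm}|>2(K+R)m$. Then at each time $t$ of the block, given $\cG_t$, the new entries of $\cD_j$ and $\widetilde\cD_j$ come from disjoint parts of the layer $V_t$ and from different coins. Hence $\cD_j$ and $\widetilde\cD_j$ are conditionally independent given $\cG_{jm}$, and the conditional expectation vanishes. By Lemma \ref{l:sep}, \eqref{e:cross} is therefore at most
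\[C\big(nm^{\gamma-1/2}+mn^{1-\delta_0}+n^{1/2+\gamma}\big).\]
This proves \eqref{e:RS}.

The quenched invariance principle thus holds for $\bP^{EP}$-a.e.\ $\eta$. Since $P_\eta$ depends only on $\eta|_\bH$, it holds for $\bP$-a.e.\ $\eta$ by Theorems \ref{t:block} and \ref{t:main}(a). By Lemma \ref{l:mart}(iii) and the martingale central limit theorem, $n^{-1/2}(X_n-nv)$ converges to $\mathcal N(0,\Sigma)$ under $P_{\bP^{EP}}$. So the quenched covariance is the positive definite matrix of Lemma \ref{l:nondeg}.
\end{proof}

\subsection{Proof of examples}\label{s:pe}

\subsubsection{Proof of Corollaries \ref{c:fin} and \ref{c:markov} and of Theorem \ref{t:cp}}

\begin{proof}[Proof of Corollary \ref{c:fin}]
Let $\Phi_r$ equal $\eta(0)$ on $\{\varrho\le r\}$ and a constant otherwise. Then $\sum_r\psi(r)\le C\sum_rr^{d+1}\PP(\varrho>r)\le C\,\EE\varrho^{d+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:markov}]
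Let $U_t(x)$ collect the randomness of the graphical construction at $x$ during $(t-1,t]$, and extend $(\eta,U)$ to a stationary process on $\bZ$. Fix a small $c_0\in(0,\frac12)$. For large $r$, let $t_r$ minimise $\epsilon$ over the integers in $[c_0r/2,c_0r]$. Let $\Phi_r$ be the value at $(o,0)$ of the process started from $\sigma_*$ at time $-t_r$, with all updates outside $\{|x|\le r/2\}$ suppressed. For the remaining $r$ let $\Phi_r$ be constant. This approximation is causal.

By the standard bound on the speed of propagation in the graphical construction, for small $c_0$ the suppression changes the value with probability at most $Ce^{-cr}$. Hence
\[\psi(r)\le Cr^{d+1}\big(\epsilon(t_r)+e^{-cr}\big)\le C\sum_{c_0r/2\le t\le c_0r}t^d\epsilon(t)+Cr^{d+1}e^{-cr}.\]
Both claims follow, the second with $a=p-d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cp}]
Take $\sigma_*\equiv1$. By monotonicity and self-duality, $\epsilon(t)=\PP(t<\tau<\infty)$, where $\tau$ is the extinction time of the process started from one infected site. For every $d\ge1$ and $\lambda>\lambda_c(d)$, this is at most $Ce^{-ct}$ \cite[Theorem I.2.30]{L}. Apply Corollary \ref{c:markov}.
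\end{proof}

\subsubsection{Proof of Theorem \ref{t:sharp}}

\begin{proof}
Let the $U_t(x)$ be non-negative integers with $\PP(U_t(x)\ge k)=\frac12k^{-2-a}$ for $k\ge1$. A site $(x,t)$ with $U_t(x)=k$ covers $[x-k,x+k]\times[t,t+k)$. Let $\eta(z)$ indicate that $z$ is covered, and $\eta^r(z)$ that it is covered by a site of $B(z,r)$. This approximation is causal, and
\[\psi(r)\le\sum_z\PP\big(2U(z)\ge\max(r,|z|-r)\big)\le Cr^{-a}.\]
Let $\cR=\{0,1\}$, and let the walk step to the right with probability $2/3$ on covered sites and $1/3$ elsewhere. The origin is uncovered with positive $\bP$-probability, so $v<2/3$ by Theorems \ref{t:block} and \ref{t:main}(a).

Put $m=\lceil n^{1/(1+a)}\rceil$, and let $\tau$ be the first time $t\ge0$ at which $U_t(x)\ge2m$ for some $x$ with $|x-X_t|\le m$. The layers $U_t(X_t+\cdot)$ are i.i.d., so $\tau$ is geometric with parameter of order $m^{-1-a}$, and $\PP(\tau\le n)\ge c$. The next $m$ steps are taken from covered sites, so $X_{\tau+m}-X_\tau$ is binomial with mean $2m/3$. Thus $\max_{t\le2n}|X_t-tv|\ge cm$ with probability bounded away from zero, while $m/\sqrt n\to\infty$.
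\end{proof}

\subsubsection{Proof of Theorem \ref{t:counter}}

The walker will store one bit in its position relative to a randomly moving frame. The frame mixes quickly, while rare corrections on all scales protect the bit.

Let $w$ be a large odd integer, and put
\begin{gather*}
w_0=1,\qquad w_k=w^{2^{k-1}},\qquad N_k=\lceil\exp(w_k^{1/5})\rceil\qquad(k\ge1),\\
T_k=w_{k+1}N_{k+1}\quad(k\ge0),\qquad\varepsilon=1/(wT_0).
\end{gather*}
Each \emph{level} $k\ge1$ rings at each integer time with probability $1/N_k$, all independently. It is \emph{active} at time $t$ if it rang in $(t-w_k,t]$. Since $\sum_kw_k/N_k<\infty$, only finitely many levels are active. Let $\ell_t$ be the highest of them, or $0$ if there is none.

Let $\mathbb G$ be the inverse limit of the groups $\bZ/2w_k\bZ$, a compact group containing $\bZ$. Each $z\in\mathbb G$ has a parity. It also has a nearest multiple of $w_k$, namely the unique element $\rho_k(z)$ of $\{z+j:j\in\bZ,\ |j|<w_k/2\}$ which vanishes modulo $w_k$. The \emph{frame} $(\Theta_t)_{t\in\bZ}$ is a stationary random walk on $\mathbb G$, independent of the rings, with Haar marginal and with steps $\iota_t=\Theta_{t+1}-\Theta_t$ uniform on $\{-1,0,1\}$.

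Take $E=\cR=\{-1,0,1\}\times\{-2,\dots,2\}$ and define
\[\eta_t(x_1,x_2)=\big((-1)^z,\ \iota_t+\operatorname{sgn}(\rho_{\ell_t}(z)-z)\big),\qquad z=x_2-\Theta_t .\]
This field is translation invariant, and property (a) will show that it is ergodic in time. With probability $1-\varepsilon$ the walk takes the step $\eta_t(X_t)$. Otherwise it makes an \emph{error} and takes a uniform step in $\cR$. So it is elliptic.

\begin{proof}[Proof of (a)]
We may assume that $l$ is large. Let $k$ be maximal with $w_k\le l^{1/3}$. Then $\PP(\ell_t>k)\le\sum_{j>k}w_j/N_j\le C\exp(-l^{1/16})$. At a cost of $Ch\exp(-l^{1/16})$, we may therefore ignore all levels above $k$ in both slabs. Then $\eta_t$ is a function of $\iota_t$, of $\Theta_t$ modulo $2w_k$, and of the rings in $(t-w_k,t]$. The two slabs use disjoint sets of rings and steps. Given $(\Theta_s)_{s\le1}$, the law of $\Theta_l$ modulo $2w_k$ is within $Cw_k\exp(-cl/w_k^2)$ of uniform in total variation, by the spectral gap of the lazy walk on a cycle. This proves (a).
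\end{proof}

Put $Z_t=X^{(2)}_t-\Theta_t$. Without an error, $Z$ makes one step towards the nearest multiple of $w_{\ell_t}$, or stays there. With an error it moves by at most $3$. The error times and displacements are i.i.d.\ and independent of $Z_0$ and the rings. With common rings and errors, this dynamics preserves the order on each coset of $\bZ$. The \emph{$k$-dynamics} is obtained by ignoring all levels above $k$.

Let $k\ge1$ and $Q_t=|Z_t-\rho_k(Z_t)|$. If $\ell_t=k$, then $Q_{t+1}=(Q_t-1)_+$ without an error and $Q_{t+1}\le Q_t+3$ with one. The conditional mean of $e^{Q_{t+1}}-1$ is then at most $\frac12(e^{Q_t}-1)+e^3\varepsilon$. So, given the rings and $Z_s$, if $\ell\equiv k$ on $[s,t)$, then
\begin{equation}\label{e:funnel}
\EE[e^{Q_t}-1]\le2^{-(t-s)}(e^{Q_s}-1)+41\varepsilon .
\end{equation}
Since $Q_s\le w_k/2$ and $\sqrt e<2$, the right side is at most $1/w$ when $t-s\ge w_k$.

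\begin{lem}\label{l:stable}
Let $w$ be large and $k\ge0$. Start the $k$-dynamics with $|Z_0-\rho_k(Z_0)|\le w_k/10$ and with arbitrary rings before time $0$. Then, with probability at least $1-1/w_{k+1}$, we have $\rho_k(Z_t)=\rho_k(Z_0)$ for all $t\le T_k$.
\end{lem}

\begin{proof}
For $k=0$ the claim can fail only through an error, which has probability at most $\varepsilon T_0=1/w_1$. Let $k\ge1$ and assume the claim for $k-1$.

Any starting point lies between two consecutive multiples of $w_{k-1}$. By order preservation, the $(k-1)$-dynamics moves by $2w_{k-1}$ or more within time $T_{k-1}$ with probability at most $2/w_k\le1/2$, from any state. When this first happens, the displacement is at most $5w_{k-1}$. By the strong Markov property, the probability of moving by $w_k/10$ within time $T_{k-1}$ is at most $q_k=2^{-\lfloor w_k/(50w_{k-1})\rfloor}$.

Split $[0,T_k)$ into maximal runs on which level $k$ is active or inactive. The probability that some inactive run is longer than $T_{k-1}=w_kN_k$ is at most $T_ke^{-w_k}$. Condition on the rings of level $k$, and suppose that there is no such run. We exclude the following events:
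\begin{enumerate}
\item[(i)] $Z$ moves by $w_k/10$ from its initial position in some inactive run;
\item[(ii)] in some active run starting at $s$, $Q_t>Q_s+w_k/10$;
\item[(iii)] in some active run starting at $s$, $Q_t>w_k/10$ with $t-s\ge w_k$.
\end{enumerate}
Here a run includes the position reached by its last step. By the previous paragraph and \eqref{e:funnel}, the total probability excluded is at most
\[T_k\big(e^{-w_k}+q_k+4e^{-w_k/10}\big).\]
Since $T_k=w_k^2\lceil\exp(w_k^{2/5})\rceil$ and $w_k/w_{k-1}\ge w_k^{1/2}$, this is at most $1/w_{k+1}$ for large $w$, uniformly in $k$.

An active run which touches neither end of $[0,T_k)$ has length at least $w_k$, so it finishes with $Q\le w_k/10$. From time $0$, or from such a finish, at most three runs pass until the next such finish or time $T_k$. Each adds at most $w_k/10$ to $Q$. Hence $Q_t\le2w_k/5$ for all $t\le T_k$. As the steps of $Z$ are at most $3$, $\rho_k(Z_t)$ cannot change.
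\end{proof}

\begin{proof}[Proof of (b)]
We first show that, for $k\ge0$ and $t\ge T_k$,
\begin{equation}\label{e:levels}
\PP\big(\rho_k(Z_t)\ne\rho_{k+1}(Z_t)\big)\le\frac{14}{w\,w_k}.
\end{equation}
Consider three events: a level above $k+1$ is active in $[t-T_k,t)$; level $k+1$ does not ring in that interval; level $k+1$ rings in $(t-w_{k+1},t)$. Their probabilities are at most $\sum_{j\ge k+2}(T_k+w_j)/N_j$, $e^{-w_{k+1}}$ and $w_{k+1}/N_{k+1}$. Each is at most $1/w_{k+1}$.

Condition on the rings of the levels above $k$, and suppose that none of the three events occurs. The last ring of level $k+1$ before $t$ is followed by $w_{k+1}$ steps with $\ell=k+1$, ending at a time $s\in[t-T_k,t]$. By \eqref{e:funnel} at level $k+1$ and Markov's inequality, $Z_s$ is within $w_k/10$ of a multiple $z$ of $w_{k+1}$, except with probability $10/(ww_k)$. From $s$ to $t$, $Z$ follows the $k$-dynamics. By Lemma \ref{l:stable}, $\rho_k(Z_t)=z$ except with probability $1/w_{k+1}$, and then also $\rho_{k+1}(Z_t)=z$. As $w_{k+1}\ge ww_k$, this proves \eqref{e:levels}.

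Now let $k$ be large, $s=T_{k-1}$ and $n=w_ks\le T_k$. Since $\rho_0$ is the identity, summing \eqref{e:levels} gives $\PP(Z_t\ne\rho_k(Z_t))\le28/w$ for $t\ge s$. The probability that a level above $k$ is active in $[0,n)$ is at most $\sum_{j>k}(n+w_j)/N_j$, which is $o(1)$ as $k\to\infty$. Applying Lemma \ref{l:stable} from time $s$, we obtain
\[\PP(Z_t\ne Z_s)\le56/w+o(1),\qquad\text{uniformly in }s\le t\le n .\]
Without an error, the first coordinate of the step at time $t$ is $(-1)^{Z_t}$. Hence, for large $w$ and $k$,
\[\EE\big|X_n^{(1)}/n-(-1)^{Z_s}\big|\le2(56/w+\varepsilon)+o(1)\le1/10,\]
and so $\PP(|X_n^{(1)}|\ge n/2)\ge4/5$.

Finally, add to the frame the element of $\mathbb G$ which equals $w_j$ modulo $2w_j$ for every $j$. This preserves the law of the frame and the second component of $\eta$, and it reverses the first component. Thus $X_n^{(1)}$ is symmetric, and (b) follows.
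\end{proof}

\subsection{Proof of Theorem \ref{t:couple} and Corollary \ref{c:stat}}\label{s:pc}

\begin{proof}[Proof of Theorem \ref{t:couple}]
Let $g$ be a dyadic integer, to be chosen below. Call $s\ge0$ \emph{free} if $W_s,\dots,W_{s+g-1}\in I_o$. This has probability $p=(2\kappa)^g$.

For $i\ge0$, let $H_{r,i}$ be the event that at least one of the two histories has an $r$-defect in its own box
\[\{(x,t):ir\le t<(i+1)r,\ |x-X_{(i-2)r}|\le(d+3)Rr\}.\]
This box contains the windows of that history during $[ir,(i+1)r)$. By causality, $H_{r,i}\in\cG_{(i+1)r}$. By (D1), (D2) and Lemma \ref{l:fresh}, applied to each history separately,
\begin{equation}\label{e:H}
\PP(H_{r,i})\le Cr^{-a},\qquad\PP\big(H_{r,i},\ s\text{ free}\mid\cG_{(i-2)r}\big)\le Cp\,r^{-a}
\end{equation}
for $s\ge\max(0,(i-2)r)$, with $C$ independent of $g$. Call $s$ \emph{$r$-covered} if $H_{r,i}$ occurs for some $i$ with $(i-2)r\le s<(i+1)r$.

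Suppose that $s$ is free and not $r$-covered for any $r\ge g$. We claim that $T\le s$. Both histories take the step $o$ during $[s,s+g)$. Let $t\ge s+g$, assume that the steps agree on $[s,t)$, and let $r_0\ge g$ be the largest dyadic integer not exceeding $t-s$. For $r\ge r_0$ and $i=\lfloor t/r\rfloor$ we have $(i-2)r\le t-2r<s<(i+1)r$. So $H_{r,i}$ does not occur, and neither window at time $t$ contains an $r$-defect. By (D3), each history reads its own $\eta^{r_0}$ at time $t$. This reading is a fixed function of $(V_u)_{s\le u\le t}$ and $(\xi_u)_{s\le u<t}$, so it is the same for both. Hence $\xi_t=\xi'_t$, and the claim follows by induction.

It remains to find such an $s$ in $[0,n)$. The indicators of free times have finite range of dependence. So there are at least $pn/2$ free times in $[0,n)$, except with probability $Ce^{-cn}$. Choose $\delta\in(0,1)$ with $a(1-\delta)-\delta\ge b$. Only indices $0\le i<n/r+2$ matter, so by \eqref{e:H} the probability that some $s\in[0,n)$ is $r$-covered with $r>n^{1-\delta}$ is at most
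\[C\sum_{r>n^{1-\delta}}(n/r+3)r^{-a}\le Cn^{-b}.\]

For $g\le r\le n^{1-\delta}$, let $S_{r,i}$ be the number of free times in $[0,n)\cap[(i-2)r,(i+1)r)$ if $H_{r,i}$ occurs, and $0$ otherwise. Then $0\le S_{r,i}\le3r$, $S_{r,i}$ is $\cG_{(i+2)r}$-measurable, and $\EE[S_{r,i}\mid\cG_{(i-2)r}]\le Cp\,r^{1-a}$ by \eqref{e:H}. Split the at most $4n/r$ relevant indices into residue classes modulo $4$, and apply the Azuma--Hoeffding inequality to each class. With $C_1$ independent of $g$, we get
\[\PP\Big(\sum_iS_{r,i}>C_1pn\,r^{-a}+n^{1-\delta/4}\Big)\le4\exp(-cn^{\delta/2}).\]
Now fix $g$ so that $C_1\sum_{r\ge g}r^{-a}\le1/4$. Outside an event of probability $Cn^{-b}$, the number of free times in $[0,n)$ which are $r$-covered for some $r\ge g$ is at most $pn/4+n^{1-\delta/4}(1+\log_2n)$. For large $n$ this is less than $pn/2$, so an uncovered free time exists.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:stat}]
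We couple from the past, as in \cite{PW}. Fix an i.i.d.\ sequence $(V_t,W_t)_{t\in\bZ}$ with its natural filtration. Let $\xi^{[m]}$ be the history with steps $o$ before time $-m$ which walks from time $-m$. By Lemma \ref{l:fresh}, its environment $\eta^{[m]}$ has law $\bP\Pi^m$. For $m'>m$, Theorem \ref{t:couple} shifted in time shows that $\xi^{[m]}$ and $\xi^{[m']}$ agree at all times $t\ge-m/2$, with probability at least $1-Cm^{-b}$. So each $\xi_t^{[m]}$ converges in probability. The limit $\xi$ is a history and is shift-equivariant.

Let $\eta$ be its environment. For fixed $r$ and $z$, the value $\eta^r(z)$ depends on only finitely many steps. Hence \eqref{e:local} gives $\eta^{[m]}(z)\to\eta(z)$ in probability. It follows that $\xi$ walks at all times, and that $\eta$ has law $\bP^{EP}$ by Theorems \ref{t:main} and \ref{t:block}. By Lemma \ref{l:fresh}, the coins $(W_t)_{t\ge0}$ are independent of $U$. So $(X_t)_{t\ge0}$ has conditional law $P_\eta$.
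\end{proof}

\end{document}
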